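\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\mathrm{Sym}_n}

\begin{document}

\title[Likelihood ratio tests for noncrossing rank constraints]{Noncrossing rank constraints and\\ likelihood ratio tests for singular Gaussian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
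Conditional independence statements and the other determinantal constraints of Gaussian graphical models bound the ranks of submatrices of a covariance matrix. The resulting varieties are often singular, so Wilks' theorem does not justify the $\chi^2$ test of fit. We prove that this test is nevertheless valid for any collection of pairwise noncrossing constraints, uniformly over the model and with an explicit error term. This covers all generalized Markov chains, all vexillary symmetric matrix Schubert varieties, and the rank constraints of state space models and of trees with hidden variables. The noncentral form of the bound characterizes the noncrossing patterns. We also give mixed graphs and symmetric matrix Schubert varieties for which the test rejects a true model with probability arbitrarily close to one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector whose covariance matrix $\Sigma$ lies in the cone $PD_n$ of positive definite matrices. Many structural hypotheses about $X$ bound the rank of a submatrix $\Sigma_{A,B}$, where $A,B\subseteq[n]$. The smallest possible rank is $\#(A\cap B)$, and it occurs exactly when $X_{A\setminus B}$ and $X_{B\setminus A}$ are independent given $X_{A\cap B}$. Larger bounds arise when dependence passes through a few other variables, observed or hidden, and the trek separation theorem \cite{STD} reads them off a graph. A finite collection $\ce$ of pairs $e=(A_e,B_e)$, with bounds $r_e$, defines the \textbf{rank model}
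\[
\cm=\{\Sigma\in PD_n:\ \rank\Sigma_{A_e,B_e}\le r_e\text{ for all }e\in\ce\}.
\]
We always assume that $\cm$ is nonempty, and we write $c$ for its codimension.

Fink, Rajchgot and Sullivant \cite{FRS} showed that bounds on North-East submatrices define symmetric analogues of Fulton's matrix Schubert varieties \cite{Fulton}. They used this to decompose conditional independence ideals, and to find the equations of the graphical models called generalized Markov chains. Here we take up the statistical problem that such equations are meant to serve, that of testing them against data.

Let $S$ be the sample covariance matrix of $N\ge n$ independent copies of $X$. The \textbf{likelihood ratio statistic} for $\cm$ is $\lambda_N=N\,D(S)$, where
\[
D(S)=\inf_{\Theta\in\cm}D(S,\Theta),\qquad D(S,\Theta)=\tr(\Theta^{-1}S)-\log\det(\Theta^{-1}S)-n .
\]
At a smooth point of $\cm$, the law of $\lambda_N$ tends to $\chi^2_c$ by Wilks' theorem. Under local alternatives to such a point it is approximated by the noncentral law $\chi^2_c(\delta)$ with $\delta=N\,D(\Sigma)$ \cite{SSB}. These two facts underlie the usual test of fit, and the usual confidence bounds for the lack of fit $D(\Sigma)$.

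Rank models are typically singular where a rank drops, and weak dependence puts $\Sigma$ close to such points. At a singularity the limit law is governed by the tangent cone \cite{Chernoff}, and it can be larger or smaller than $\chi^2_c$ \cite{Drton}. Near a singularity the convergence is not uniform. What a valid test needs is a one-sided bound that holds uniformly.

\begin{defn}
The model $\cm$ satisfies the \textbf{Wilks inequality} if, for every $\delta_0\ge0$,
\[
\limsup_{N\to\infty}\ \sup_{\Sigma:\,ND(\Sigma)\le\delta_0}\ \sup_{x\ge0}\Big[\Pr\nolimits_\Sigma(\lambda_N>x)-\Pr\big(\chi^2_c(ND(\Sigma))>x\big)\Big]\le0 .
\]
\end{defn}

For a single constraint, $\chi^2$ bounds on the null distribution are known. See Schott \cite{Schott} for tests of dimensionality, and Guggenberger, Kleibergen, Mavroeidis and Chen \cite{GKMC} for regression with weak instruments. For several constraints, the valid procedures that we know of either enlarge the critical value \cite{AM} or use a different statistic \cite{SDL}. We show that one combinatorial condition makes both changes unnecessary.

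\begin{defn}\label{def:nc}
Two pairs $e,f$ are \textbf{noncrossing} if, after possibly reversing either pair and exchanging $e$ with $f$, one of the following holds:
\begin{enumerate}
\item[(N1)] $A_e\subseteq A_f$ and $B_e\supseteq B_f$;
\item[(N2)] $A_f\cup B_f\subseteq B_e$;
\item[(N3)] $A_e\subseteq A_f\cap B_f$.
\end{enumerate}
A collection, or a model that it defines, is noncrossing if any two of its pairs are noncrossing.
\end{defn}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. For every noncrossing rank model $\cm\subseteq PD_n$, every $\Sigma\in PD_n$, and all $N\ge n$ and $x\ge0$,
\[
\Pr\nolimits_\Sigma(\lambda_N>x)\le\Pr\big(\chi^2_c(\delta)>x\big)+C\,\frac{n^2+\delta+\log N}{\sqrt N},\qquad\delta=N\,D(\Sigma).
\]
\end{thm}

The error does not depend on the number of constraints, the condition number of $\Sigma$, or the distance to the singular locus. Take $\delta=0$ and compare with Wilks' theorem at a smooth point. It follows that, if $c\ge1$, the size of the nominal level $\alpha$ test tends to exactly $\alpha$. The test also remains asymptotically valid along any sequence of noncrossing models with $n^4=o(N)$.

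The hypothesis of Theorem \ref{thm:main} is sharp. A \textbf{pattern} is a collection of pairs of subsets of $[k]$ in which neither member of a pair contains the other. An \textbf{inflation} of a pattern is a rank model obtained by replacing each $i\in[k]$ with a block of $n_i\ge0$ variables and choosing bounds $r_e$.

\begin{thm}\label{thm:converse}
All inflations of a pattern satisfy the Wilks inequality if and only if the pattern is noncrossing.
\end{thm}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sect:strat} stratifies a noncrossing model by ranks. The strata are smooth and one of them is dense. Their curvature may blow up near the singular locus, but their \emph{mean} curvature in the Fisher metric stays bounded (Proposition \ref{prop:strat}). Minimality in the Euclidean metric is known for determinantal varieties \cite{BCH,Kozhasov}, and was recently characterized for real matrix Schubert varieties \cite{LPY,Vex}. Our calculation concerns covariance matrices, and allows submatrices that meet the diagonal and constraints that are not linearly ordered.
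\item Section \ref{sect:lrt} derives Theorem \ref{thm:main} from the mean curvature bound by a heat equation comparison.
\item Section \ref{sect:cross} proves Theorem \ref{thm:converse}.
\item Section \ref{sect:app} applies the results to the models of \cite{FRS}. The Wilks inequality holds for all generalized Markov chains and all vexillary permutations. For other mixed graphs and permutations, the limiting size of the test can be arbitrarily close to one (Theorem \ref{thm:size}).
\item Section \ref{sect:df} gives a combinatorial rule for the degrees of freedom $c$.
\end{itemize}

\begin{rmk}
Theorem \ref{thm:converse} concerns the full, noncentral inequality. Some crossing models have conservative limit laws under the null hypothesis \cite[Example 2.7]{Drton}, and we do not classify these. Also, our models consist of rank constraints only. The inequality constraints of a hidden variable model are not imposed.
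\end{rmk}

\section{Stratifying a noncrossing model}\label{sect:strat}

This section describes the local geometry of $\cm$. We first fix notation.

\begin{itemize}
\item The space $\Sym$ of real symmetric matrices has dimension $m=\binom{n+1}2$. We give it the inner product $\langle Z,W\rangle=\frac12\tr ZW$, with norm $|Z|$. This is the Fisher metric at $I$. For $p,q\in\rr^n$ put $p\cdot q=pq^T+qp^T$. Then $\langle Z,p\cdot q\rangle=p^TZq$ and
\begin{equation}\label{eq:gram}
\langle p\cdot q,\,p'\cdot q'\rangle=\langle p,p'\rangle\langle q,q'\rangle+\langle p,q'\rangle\langle q,p'\rangle .
\end{equation}
For subspaces $P,Q$, the span of all $p\cdot q$ is written $P\cdot Q$. As $Z$ runs over an orthonormal basis of $\Sym$,
\begin{equation}\label{eq:casimir}
\textstyle\sum_Z ZMZ=M^T+(\tr M)I\qquad\text{for every $n\times n$ matrix }M.
\end{equation}
\item We allow $A_e$ and $B_e$ to be arbitrary subspaces of $\rr^n$, reading $\cup$ as $+$ in (N2). Let $\rk_e(\Sigma)$ be the rank of the bilinear form $\Sigma$ on $A_e\times B_e$. A linear change of variables preserves $D$ and the noncrossing property. So we may move any point of interest to $I$, which amounts to viewing the variables as vectors with Gram matrix $\Sigma$.
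\item The reverse of $e$ is $\bar e=(B_e,A_e)$. We take $\ce$ to be closed under reversal, with $r_{\bar e}=r_e$. If one of $A_e,B_e$ contains the other, then $\rk_e$ is constant, and we discard $e$.
\item Put $P_e(\Sigma)=\{a\in A_e:a^T\Sigma B_e=0\}$ and $Q_e(\Sigma)=P_{\bar e}(\Sigma)$. Thus $\dim P_e(\Sigma)=\dim A_e-\rk_e(\Sigma)$. When the argument is omitted, it is $I$. Put $\nu_e=P_e\cdot Q_e$ and $\nu_F=\sum_{f\in F}\nu_f$.
\item Write $e\le f$ if (N1) holds. This is equivalent to $\bar f\le\bar e$, and it implies $P_e(\Sigma)\subseteq P_f(\Sigma)$ and $Q_f(\Sigma)\subseteq Q_e(\Sigma)$. Write $e\perp f$ if $A_e\subseteq B_f$ or $A_f\subseteq B_e$. This implies that $P_e(\Sigma)$ and $P_f(\Sigma)$ are $\Sigma$-orthogonal.
\end{itemize}

A \textbf{stratum} is a nonempty subset of $PD_n$ obtained by prescribing $\rk_e$ for all $e\in\ce$.

\begin{prop}\label{prop:strat}
Let $\cm$ be a noncrossing rank model.
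\begin{enumerate}
\item Every stratum is a smooth manifold. The stratum through $I$ has normal space $\nu_\ce$ there.
\item The points of $\cm$ at which all the $\rk_e$ attain their maxima on $\cm$ form a dense stratum $\cm^\circ$, of pure codimension $c$.
\item Through each point of any other stratum $Y\subseteq\cm$ there is a smooth curve $(-\epsilon,\epsilon)\to\cm$ whose velocity at $0$ is not tangent to $Y$.
\item Suppose $I\in\cm^\circ$. Let $Z_1,\dots,Z_{m-c}$ be an orthonormal basis of the tangent space, and let $I+tZ_i+\frac{t^2}2W_i+o(t^2)$ be curves in $\cm^\circ$ with $W_i\in\nu_\ce$. Then the mean curvature vector $H=\sum_iW_i$ satisfies $|H|\le2(n+1)\sqrt c$.
\end{enumerate}
\end{prop}

\begin{ex}
Let $n=5$, and require that $\Sigma_{12,345}$ and $\Sigma_{123,45}$ have rank at most one. These pairs satisfy (N1). The strata with ranks $(1,1)$, $(0,1)$, $(1,0)$ and $(0,0)$ have codimensions $3$, $6$, $6$ and $8$. Each constraint alone has codimension $2$, so the two do not meet transversally.
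\end{ex}

\subsection{Adding one constraint at a time}

\begin{lem}\label{lem:cross}
Two pairs cross if and only if, after possibly reversing $f$, they are incomparable under $\le$ and satisfy $e\not\perp f$ and $\bar e\not\perp\bar f$.
\end{lem}

\begin{proof}
Under (N1), $e$ and $f$ are comparable and $e\perp\bar f$. Under (N2) or (N3), both $e\perp f$ and $e\perp\bar f$. So noncrossing pairs never have the stated property.

Conversely, suppose the pairs cross. Then they are incomparable in every orientation. If the property fails, then one of $e\perp f$ and $\bar e\perp\bar f$ holds, and so does one of $e\perp\bar f$ and $\bar e\perp f$. These two relations share a member, so we may assume $e\perp f$ and $e\perp\bar f$. Of the four resulting combinations of inclusions, two are (N2) and (N3). The other two give $A_e\subseteq B_e$, which we have excluded.
\end{proof}

For any pair $e$, choose bases $a_k$ of $A_e\ominus P_e$ and $b_k$ of $B_e\ominus Q_e$ with $\langle a_k,b_l\rangle=\delta_{kl}$. Here $\ominus$ denotes orthogonal complement. Put $\mu_e=\sum_kb_ka_k^T$. For $\Sigma=I+Z$ near $I$, the Schur complement of the block indexed by the $a_k$ and $b_k$ is a bilinear form $\phi_e(\Sigma)$ on $P_e\times Q_e$. It satisfies
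\begin{equation}\label{eq:schur}
\begin{aligned}
\rk_e(\Sigma)&=\rk_e(I)+\rank\phi_e(\Sigma),\\
\phi_e(I+Z)(p,q)&=p^TZq-p^TZ\mu_eZq+O(|Z|^3).
\end{aligned}
\end{equation}

For the rest of this section $\ce$ is noncrossing. For $F\subseteq\ce$ closed under reversal, let $Y_F$ be the set of $\Sigma$ with $\rk_f(\Sigma)=\rk_f(I)$ for all $f\in F$. For $e\notin F$ put
\[
P_e^F=\sum_{f\in F,\ f\le e}P_f,\qquad Q_e^F=P_{\bar e}^F,\qquad P'_e=P_e\ominus P_e^F,\qquad Q'_e=Q_e\ominus Q_e^F .
\]

\begin{lem}\label{lem:add}
With this notation:
\begin{enumerate}
\item $\nu_F+\nu_e$ is the orthogonal direct sum of $\nu_F$ and $P'_e\cdot Q'_e$.
\item If $Q_e\ne0$, then the maximal elements $f_i$ of $\{f\in F:f\le e\}$ satisfy $f_i\perp f_j$ for $i\ne j$. Hence $P_e^F=\bigoplus_iP_{f_i}$.
\item Near $I$, the set $Y_F$ is a manifold whose normal space at $I$ is $\nu_F$. Near $I$ there is a submersion $\psi_e$ from $Y_F$ to the bilinear forms on $P'_e\times Q'_e$, such that $\rk_e=\rk_e(I)+\rank\psi_e$.
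\end{enumerate}
\end{lem}

\begin{proof}
(1) If $f\le e$, then $P_f\cdot Q_e\subseteq\nu_f$. Together with the same statement for $\bar e$, this gives $\nu_e\subseteq\nu_F+P'_e\cdot Q'_e$.

Now take $f\in F$. If $f\le e$, then $P_f$ is orthogonal to both $P'_e$ and $Q'_e$, so $\nu_f\perp P'_e\cdot Q'_e$ by \eqref{eq:gram}. Up to reversals this covers (N1). Under (N2) or (N3), one of the two kernels of one pair is orthogonal to both kernels of the other, so $\nu_f\perp\nu_e$.

(2) Both $Q_{f_i}$ and $Q_{f_j}$ contain $Q_e\neq0$, so $\bar f_i\not\perp\bar f_j$. Apply Lemma \ref{lem:cross}.

(3) We induct on $F$. On $Y_F$ the spaces $P_f(\Sigma)$ with $f\in F$ vary continuously. Choosing a basis of $P_e^F$ from among the $P_f$, we find a subspace $\widetilde P_e(\Sigma)\subseteq P_e(\Sigma)$ that tends to $P_e^F$ as $\Sigma\to I$ in $Y_F$. So near $I$, the space $A'=A_e\ominus P_e^F$ is a complement in $A_e$ to a subspace of $P_e(\Sigma)$. The same holds for $B'=B_e\ominus Q_e^F$ and $Q_e(\Sigma)$. Therefore $\rk_e$ agrees on $Y_F$ with the rank of $\Sigma$ on $A'\times B'$, and the left kernel of that form lies in $P_e(\Sigma)$.

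At $I$, the kernels of the pair $(A',B')$ are $P'_e$ and $Q'_e$. Let $\psi_e$ be the Schur complement \eqref{eq:schur} of this pair. By (1), $P'_e\cdot Q'_e$ is tangent to $Y_F$, so $\psi_e$ is a submersion. Its zero set is $Y_{F\cup\{e,\bar e\}}$, which therefore has normal space $\nu_F\oplus P'_e\cdot Q'_e$. This completes the induction.
\end{proof}

\begin{proof}[Proof of items (1)--(3) of Proposition \ref{prop:strat}]
Item (1) is Lemma \ref{lem:add}(3) for $F=\ce$. For the others, move a given point of $\cm$ to $I$, and let $\ct=\{f:\rk_f(I)=r_f\}$ be the set of tight constraints.

\emph{Case 1: $\nu_\ct=\nu_\ce$.} We show that every $\rk_e$ is maximal at $I$. This is clear if $e\in\ct$, or if $P_e$ or $Q_e$ is zero. Otherwise apply Lemma \ref{lem:add} with $F=\ct$. By its first part, $P'_e=0$ after possibly reversing $e$. By its second part,
\begin{equation}\label{eq:tight}
\dim P_e=\textstyle\sum_i(\dim A_{f_i}-r_{f_i}),
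\end{equation}
where $f_i\le e$ and $f_i\perp f_j$. For any $\Sigma\in\cm$, the subspaces $P_{f_i}(\Sigma)$ of $P_e(\Sigma)$ are $\Sigma$-orthogonal and have dimensions at least $\dim A_{f_i}-r_{f_i}$. Hence $\rk_e(\Sigma)\le\rk_e(I)$.

\emph{Case 2: $\nu_\ct\neq\nu_\ce$.} Choose $F\supseteq\ct$, closed under reversal and maximal subject to $\nu_F\ne\nu_\ce$. For every $g\notin F$ we then have $P'_g\cdot Q'_g=\nu_\ce\ominus\nu_F\ne0$. This space determines the unordered pair $\{P'_g,Q'_g\}$, because the common zero set of its quadratic forms is $(P'_g)^\perp\cup(Q'_g)^\perp$. So we can orient the pairs outside $F$ to have the same $P'_g=P'$ and the same $Q'_g=Q'$. By Lemma \ref{lem:cross}, they then form a chain. Let $e$ be its least element.

Take a smooth curve $\Sigma_t$ in $Y_F$ through $I$ with $\psi_e(\Sigma_t)=t\beta$, where $\beta$ has rank one. For $t\ne0$, the left kernel $R_t$ of $\Sigma_t$ on $A'\times B'$ has dimension $\dim P'-1$, and every limit of $R_t$ as $t\to0$ lies in $P'$. For $g$ in the chain,
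\[
P_g(\Sigma_t)\supseteq R_t+\widetilde P_g(\Sigma_t).
\]
The sum is direct for small $t$, since $P'\perp P_g^F$. Therefore $\rk_g(\Sigma_t)\le\rk_g(I)+1\le r_g$, and the curve lies in $\cm$. Its velocity is not tangent to the stratum $Y_\ce$, on which $\psi_e$ vanishes. Along the curve $\rk_e$ increases, and no rank decreases.

So Case 1 occurs exactly on $\cm^\circ$, which proves (3). Density follows by descending induction on $\sum_e\rk_e$. Finally, by Lemma \ref{lem:add}(1),(2), the ranks determine $\dim\nu_\ce$. Hence $\cm^\circ$ has pure codimension, and this is $c$ by density.
\end{proof}

\subsection{The mean curvature}

\begin{proof}[Proof of item (4) of Proposition \ref{prop:strat}]
Fix $e$ and unit vectors $p\in P_e$ and $q\in Q_e$, and write $\mu=\mu_e$. Since $\phi_e$ vanishes on $\cm^\circ$, equation \eqref{eq:schur} gives $\langle H,p\cdot q\rangle=2\sum_ip^TZ_i\mu Z_iq$. By \eqref{eq:casimir}, the sum of $p^TZ\mu Zq$ over an orthonormal basis of all of $\Sym$ is
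\[
\textstyle\sum_k\langle p,a_k\rangle\langle b_k,q\rangle+(\tr\mu)\langle p,q\rangle=0 .
\]
Consequently
\[
\langle H,p\cdot q\rangle=-2\textstyle\sum_Z\langle Zp,\mu Zq\rangle ,
\]
where $Z$ runs over any orthonormal basis of $\nu_\ce$.

Build such a basis with Lemma \ref{lem:add}(1), adding the pairs one at a time and starting with $e$. Each basis element has the form $Z=p'\cdot q'$, with unit vectors $p'\in P'_f$ and $q'\in Q'_f$ for some $f$. The operator $\mu$ can have arbitrarily large norm. We claim that nevertheless
\begin{equation}\label{eq:claim}
|\langle Zp,\mu Zq\rangle|\le|Zp|\,|Zq| .
\end{equation}
Reversing $e$ exchanges $p$ with $q$ and transposes $\mu$, so it does not affect \eqref{eq:claim}. Neither does reversing $f$. The following cases are therefore exhaustive.
\begin{itemize}
\item If $f=e$, then $Zq\in P_e$, so $\mu Zq=0$.
\item If $e<f$, then $p'\perp P_e$ by the definition of $P'_f$, and $q'\in Q_e$. So $Zp=0$.
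\item If $A_f+B_f\subseteq B_e$ or $A_e\subseteq A_f\cap B_f$, then $p$ is orthogonal to $p'$ and $q'$. So $Zp=0$.
\item If $A_e+B_e\subseteq B_f$, then $p'\perp A_e+B_e$. So $Zq$ is a multiple of $p'$, and $\mu p'=0$.
\item If $A_f\subseteq A_e\cap B_e$, then $p'\in B_e\ominus Q_e$. So $Zq$ is a multiple of $p'$, and $\mu p'=p'$.
\end{itemize}
This proves \eqref{eq:claim}. By \eqref{eq:casimir}, the sums of $|Zp|^2$ and of $|Zq|^2$ over our basis are at most $n+1$. Thus $|\langle H,p\cdot q\rangle|\le2(n+1)$. Since $\nu_\ce$ has an orthonormal basis consisting of $c$ elements of the form $p\cdot q$, the result follows.
\end{proof}

\section{The distance to a model and the likelihood ratio}\label{sect:lrt}

In this section we prove Theorem \ref{thm:main}. Let $\rho(x)=\dist(x,\cm)$ for $x\in\Sym$, and let $\Xi$ be a standard Gaussian vector in $\Sym$. The letter $C$ denotes absolute constants. If $c=0$, then $\cm=PD_n$ and there is nothing to prove, so we assume $c\ge1$.

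Mean curvature controls the Laplacian of a distance function, as in Heintze and Karcher \cite{HK}. The Laplacian in turn controls the distance from Brownian motion to a submanifold; see Thompson \cite{Thompson}. Klartag \cite{Klartag} proved a Gaussian bound of the kind we need for complex-analytic sets, by a different method. We require a version that allows singularities, and a metric that varies from point to point.

We use a standard fact about the squared distance $\Phi$ to a nonempty closed set. The function $\Phi(x)-|x|^2$ is concave. Hence $\Phi$ has a second order expansion almost everywhere, and its distributional Laplacian is at most the pointwise one \cite[Chapter 6]{EG}. Also $|\nabla\Phi|^2=4\Phi$ and $\frac12\Delta\Phi\le m$ almost everywhere.

\begin{lem}\label{lem:laplace}
If $\cm$ is noncrossing, then for almost every $x\in\Sym$,
\[
\tfrac12\Delta\rho^2(x)\le c+Cn^2\rho(x)+Cn^2\big(|x-I|^2+\rho(I)^2\big).
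\]
\end{lem}

\begin{proof}
By the trivial bound $m\le n^2$, we may assume that $|x-I|$ and $\rho(I)$ are at most $1/10$. Let $y$ be a point of the closure of $\cm$ nearest to $x$. Then $|y-I|\le2|x-I|+\rho(I)$. So $\|y-I\|_{\rm op}<1/2$, and $y\in\cm$.

Suppose $y$ lies in a stratum $Y\ne\cm^\circ$. Then $x-y$ is orthogonal both to $T_yY$ and to the velocity of the curve in Proposition \ref{prop:strat}(3). This confines $x$ to a semialgebraic set of dimension at most $\dim Y+(m-\dim Y-1)<m$. So for almost every $x$ we have $y\in\cm^\circ$.

Let $L(Z)=y^{1/2}Zy^{1/2}$, so that $\|L-\mathrm{id}\|\le\|y-I\|_{\rm op}\le\sqrt2\,|y-I|$. Apply Proposition \ref{prop:strat}(4) to the model $L^{-1}\cm$. We obtain orthonormal $Z_1,\dots,Z_{m-c}$ and curves $\gamma_i(t)=y+tLZ_i+\frac{t^2}2LW_i+o(t^2)$ in $\cm$. We have
\[
\rho^2(x+tZ_i)\le|x+tZ_i-\gamma_i(t)|^2,
\]
with equality at $t=0$. So the second derivative of $\rho^2$ along $Z_i$ is at most $2|Z_i-LZ_i|^2-2\langle x-y,LW_i\rangle$. In each of the $c$ remaining orthonormal directions it is at most $2$. Summing gives
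\[
\tfrac12\Delta\rho^2(x)\le c+2m|y-I|^2+\tfrac32|H|\,\rho(x),
\]
and $|H|\le4n^2$.
\end{proof}

The law $\chi^2_k(\delta)$ is the mixture of the laws $\chi^2_{k+2j}$ in which $j$ is Poisson with mean $\delta/2$. This has two consequences. First, by Stirling's formula, the density of $\sqrt{\chi^2_k(\delta)}$ is bounded by an absolute constant. Second, $\partial_\delta\Pr(\chi^2_k(\delta)>x)$ is the density of $\chi^2_{k+2}(\delta)$ at $x$. It therefore lies between $0$ and $C/\sqrt x$.

\begin{lem}\label{lem:heat}
Let $\Phi$ be the squared distance to a nonempty closed subset of $\Sym$, and let $a,b\geq0$. Suppose that, almost everywhere,
\[
\tfrac12\Delta\Phi(z)\le c+a\sqrt{\Phi(z)}+b\big(|z|^2+\Phi(0)\big).
\]
Then for every $s>0$,
\[
\Pr\big(\Phi(\Xi)>s^2\big)\le\Pr\big(\chi^2_c(\Phi(0))>s^2\big)+Ca+Cb\,(m+\Phi(0))/s .
\]
\end{lem}

\begin{proof}
Put $V(\tau,\xi)=\Pr(\chi^2_c(\xi/\tau)>s^2/\tau)$. As a function of $\tau>0$ and $w\in\rr^c$, the quantity $V(\tau,|w|^2)$ is the heat flow of the indicator of $\{|w|>s\}$. Hence
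\[
V_\tau=cV_\xi+2\xi V_{\xi\xi},\qquad \sqrt\xi\,V_\xi\le C/\sqrt\tau,\qquad 0\le V_\xi\le C/(s\sqrt\tau).
\]
The second statement is the gradient bound for the heat flow of a bounded function. The third follows from the remarks before the lemma.

Let $h(t)=\ee\,V(1-t,\Phi(\sqrt t\,\Xi))$ for $0<t<1$. Differentiate the Gaussian density in $t$ and integrate by parts. Since $V_\xi\ge0$ and $|\nabla\Phi|^2=4\Phi$, we get
\begin{align*}
h'(t)&\le\ee\big[-V_\tau+\tfrac12V_\xi\Delta\Phi+2\Phi V_{\xi\xi}\big]=\ee\big[V_\xi\,(\tfrac12\Delta\Phi-c)\big]\\
&\le\frac{C}{\sqrt{1-t}}\Big(a+\frac{b\,(m+\Phi(0))}s\Big).
\end{align*}
As $t\to0$, $h(t)$ tends to $V(1,\Phi(0))$. By Fatou's lemma, its lower limit as $t\to1$ is at least $\Pr(\Phi(\Xi)>s^2)$. Integrating over $t$ finishes the proof.
\end{proof}

Two more estimates pass from distances to likelihoods, and from $\Xi$ to the sample covariance matrix. The first holds for every model.

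\begin{lem}\label{lem:kl}
There is an absolute constant $\epsilon_0>0$ such that the following holds for $0\le\epsilon\le\epsilon_0$. If $|S-I|\le\epsilon$ and $\min\{\rho(S),\sqrt{D(S)}\}\le\epsilon$, then $|\sqrt{D(S)}-\rho(S)|\le C\epsilon^2$.
\end{lem}

\begin{proof}
Suppose that $|S-\Theta|\le2\epsilon$ or $D(S,\Theta)\le4\epsilon^2$. Then $\|\Theta-I\|_{\rm op}\le C\epsilon$. In the second case this holds because every eigenvalue $\kappa$ of $\Theta^{-1}S$ satisfies $\kappa-1-\log\kappa\le4\epsilon^2$. With $\Theta_t=\Theta+t(S-\Theta)$, Taylor's formula for $\log\det$ gives
\[
D(S,\Theta)=\int_0^1(1-t)\tr\big[(\Theta_t^{-1}(S-\Theta))^2\big]\,dt=(1+O(\epsilon))\,|S-\Theta|^2 .
\]
So for small $\epsilon$, both $\rho(S)$ and $D(S)$ may be computed over such $\Theta\in\cm$, and the claim follows.
\end{proof}

The next lemma is a quantitative form of the approximation in \cite{BDER}.

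\begin{lem}\label{lem:tv}
Suppose $\Sigma=I$ and $N\ge n+6$. The squared total variation distance between $\sqrt N(S-I)$ and $\Xi$ is at most $\frac{n(n+1)(n+3)}{8(N-n-3)}$.
\end{lem}

\begin{proof}
The density of $S$ is proportional to $(\det S)^{(N-n-1)/2}e^{-N\tr S/2}$. Put $J=\frac{N-n-1}NS^{-1}$. In the variable $\sqrt N(S-I)$, the logarithm of the ratio of the two densities has gradient $\sqrt N(J+S-2I)$. The Wishart and inverse Wishart moments \cite{vR} are $\ee S=\ee J=I$ and
\[
\ee\tr S^2=n+\frac{n(n+1)}N,\qquad\ee\tr J^2=\frac{n(N-1)(N-n-1)}{(N-n)(N-n-3)} .
\]
They give
\[
\ee\tr(J+S-2I)^2\le n(n+1)\Big(\frac1{N-n-3}-\frac1N\Big).
\]
So the relative Fisher information is at most $\frac{n(n+1)(n+3)}{2(N-n-3)}$. The relative entropy is at most half of this, by the Gaussian logarithmic Sobolev inequality. The squared total variation distance is at most half of the relative entropy, by Pinsker's inequality.
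\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Change variables so that $\Sigma=I$, and put $\eta=(n^2+\delta+\log N)/\sqrt N$. We may assume that $\eta$ is smaller than a suitable absolute constant. Let
\[
\Phi(z)=N\rho^2(I+z/\sqrt N).
\]
Lemma \ref{lem:kl} with $S=I$ gives $|\sqrt{\Phi(0)}-\sqrt\delta|\le C\delta/\sqrt N\le C\eta$. In particular $\Phi(0)\le C\delta$.

Let $z=\sqrt N(S-I)$. When $|z|^2\le2m+4\log N$, Lemma \ref{lem:kl} gives $\sqrt{\lambda_N}\le\sqrt{\Phi(z)}+C\eta$. Since $\ee\,e^{|\Xi|^2/4}=2^{m/2}$, the event $|\Xi|^2>2m+4\log N$ has probability at most $1/N$. So Lemma \ref{lem:tv} yields, for an absolute constant $C_1$,
\[
\Pr(\sqrt{\lambda_N}>s)\le\Pr\big(\sqrt{\Phi(\Xi)}>s-C_1\eta\big)+C\eta .
\]

By Lemma \ref{lem:laplace}, the function $\Phi$ satisfies the hypothesis of Lemma \ref{lem:heat} with $a=Cn^2/\sqrt N$ and $b=Cn^2/N$. Here $a\le C\eta$ and $b(m+\Phi(0))\le C\eta^2$. If $s\ge(C_1+1)\eta$, we conclude that
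\begin{align*}
\Pr(\sqrt{\lambda_N}>s)&\le\Pr\Big(\sqrt{\chi^2_c(\Phi(0))}>s-C_1\eta\Big)+C\eta\\
&\le\Pr\Big(\sqrt{\chi^2_c(\delta)}>s-C\eta\Big)+C\eta .
\end{align*}
The density of $\sqrt{\chi^2_c(\delta)}$ is bounded by an absolute constant, so the theorem follows for such $s$. For smaller $s$ the same density bound gives $\Pr(\chi^2_c(\delta)>s^2)\ge1-C\eta$, and there is nothing to prove.
\end{proof}

\section{Crossing constraints}\label{sect:cross}

We now show that a single crossing produces a tangent cone with nonzero mean curvature, and that this violates the Wilks inequality. Say that $\cm$ has \textbf{limit cone} $K$ at $I\in\cm$ if $K$ is a closed cone and $\dist(z,\sqrt N(\cm-I))\to\dist(z,K)$ for all $z$. The first part of the next lemma is a case of Chernoff's theorem \cite{Chernoff}.

\begin{lem}\label{lem:cone}
Let $\cm$ be any rank model containing $I$.
\begin{enumerate}
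\item Suppose $\cm$ has limit cone $K$, and put $\Phi=\dist^2(\cdot,K)$. Under $\Sigma_N=I+z/\sqrt N$, we have $ND(\Sigma_N)\to\Phi(z)$, and $\lambda_N$ converges in law to $\Phi(z+\Xi)$.
\item Suppose further that, near one of its points, $K$ is a submanifold of codimension $c'\ge c$ with nonzero mean curvature. Then $\cm$ violates the Wilks inequality.
\item If the spaces $\nu_e$, one for each pair up to reversal, are linearly independent, then $\cm$ has limit cone
\[
K=\{Z:\ \rank Z|_{P_e\times Q_e}\le r_e-\rk_e(I)\text{ for all }e\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:kl} and the central limit theorem.

For (2), choose a unit normal vector at the given point whose principal curvatures $\kappa_i$ have negative sum. Let $x$ lie at a small distance $s$ along this normal. Then $\Phi$ is smooth near $x$, and
\[
\tfrac12\Delta\Phi(x)=c'-\sum_i\frac{s\kappa_i}{1-s\kappa_i}>c .
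\]
Thus $\ee\,\Phi(x+\sqrt t\,\Xi)>\Phi(x)+ct$ for small $t>0$. Since $K$ is a cone, the point $z=x/\sqrt t$ satisfies $\ee\,\Phi(z+\Xi)>\Phi(z)+c$. The right side is the mean of $\chi^2_c(\Phi(z))$, so this law does not stochastically dominate $\Phi(z+\Xi)$. Now apply (1).

In (3), the Schur complements \eqref{eq:schur} are part of a local coordinate system. Hence a local diffeomorphism whose differential is the identity carries $\cm-I$ to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Inflations of a noncrossing pattern are noncrossing, so one direction follows from Theorem \ref{thm:main}. Suppose that $e$ and $f$ cross. We give all other pairs vacuous bounds.

\emph{Step 1: making both submatrices square.} For $i\in[k]$ put
\[
x_i=[i\in A_e]-[i\in B_e],\qquad y_i=[i\in A_f]-[i\in B_f].
\]
If $\sum n_ix_i=\sum n_iy_i=0$ for some positive integers $n_i$, we use these as block sizes. Otherwise, by the theorem of the alternative, some $(\alpha,\beta)\ne0$ satisfies $\alpha x_i+\beta y_i\ge0$ for all $i$. Each of $x$ and $y$ takes both values $\pm1$, so $|\alpha|=|\beta|$. After reversals we may assume $x_i\ge y_i$ for all $i$.

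Then some index has $x_i=y_i=1$, and some index has $x_i=y_i=-1$. Since $f\not\le e$, some index lies in $A_f\setminus A_e$ or in $B_e\setminus B_f$. It has $x_i\le0\le y_i$, hence $x_i=y_i=0$. So it lies in both members of one pair and in neither member of the other. Keep only these three indices. The two pairs become $(\{1\},\{2\})$ and $(\{1,3\},\{2,3\})$, which still cross.

In either case, after scaling, we have crossing pairs with $\#A_e=\#B_e$ and $\#A_f=\#B_f$, in which all nonempty blocks are as large as we wish. By Lemma \ref{lem:cross}, we may assume $e\not\perp f$ and $\bar e\not\perp\bar f$.

\emph{Step 2: prescribing the kernels.} Put $(g_1,\dots,g_6)=(e,e,\bar e,\bar e,f,\bar f)$. Let $\Gamma$ be the symmetric $6\times6$ matrix that agrees with the identity, except that $\Gamma_{15}=\Gamma_{36}=\frac12$. Whenever $\Gamma_{ij}\ne0$, some block lies in $A_{g_j}\setminus B_{g_i}$.

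We construct vectors $u_j$ supported on $A_{g_j}$, and vectors $v_i$ vanishing on $B_{g_i}$, with $v_i^Tu_j=\Gamma_{ij}$. For each nonzero $\Gamma_{ij}$, use a new coordinate in such a block, on which $u_j$ equals $1$ and $v_i$ equals $\Gamma_{ij}$. In addition, give each of the twelve vectors a private nonzero coordinate in every block on which it is allowed to be nonzero. All other entries are zero.

Let $U$ be the span of the $u_j$. There are positive definite matrices $\Sigma$ with $\Sigma u_j=v_j$ for all $j$: add to $\sum_{i,j}(\Gamma^{-1})_{ij}v_iv_j^T$ a positive semidefinite matrix with kernel $U$. Choose a generic such $\Sigma$, so that $\rk_e$ and $\rk_f$ are as large as possible. The private coordinates show that $P_e(\Sigma)\cap U$ is spanned by those $u_j$ with $g_j\le e$, that is, by $u_1$ and $u_2$. Likewise $Q_e(\Sigma)\cap U$ is spanned by $u_3$ and $u_4$.

Suppose there were $p\in P_e(\Sigma)\setminus U$ and $q\in Q_e(\Sigma)\setminus U$. Some symmetric $Z$ with $ZU=0$ would have $p^TZq\ne0$, and perturbing $\Sigma$ by it would increase $\rk_e$. So one of the two kernels lies in $U$. They have the same dimension, and hence
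\[
P_e(\Sigma)=\langle u_1,u_2\rangle,\qquad Q_e(\Sigma)=\langle u_3,u_4\rangle .
\]
In the same way $P_f(\Sigma)=\langle u_5\rangle$ and $Q_f(\Sigma)=\langle u_6\rangle$.

\emph{Step 3: the limit cone.} Take $r_e=\#A_e-1$ and $r_f=\#A_f-1$, and move $\Sigma$ to $I$. The $u_j$ now have Gram matrix $\Gamma$. Consider the linear forms $y_{ij}=u_i^TZu_{j+2}$, for $i,j\in\{1,2\}$, and $\zeta=u_5^TZu_6$. By \eqref{eq:gram} they are orthonormal, except that $\langle y_{11},\zeta\rangle=\frac14$. So Lemma \ref{lem:cone}(3) applies. It gives $K=\{\zeta=0,\ \det y=0\}$, and its proof shows that $c\le2$.

Write $y_{11}=\frac14\zeta+\theta y'$, where $\theta=\sqrt{15}/4$. Then $y',y_{12},y_{21},y_{22},\zeta$ are orthonormal, and $K$ is the quadric $\pi=\theta y'y_{22}-y_{12}y_{21}=0$ inside the hyperplane $\zeta=0$. As $\pi$ is harmonic, the mean curvature at a smooth point is a nonzero multiple of
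\[
\operatorname{Hess}\pi(\nabla\pi,\nabla\pi)=2\theta(\theta^2-1)\,y'y_{22} .
\]
This does not vanish identically on $K$, so Lemma \ref{lem:cone}(2) applies.
\end{proof}

\section{Application to Gaussian graphical models}\label{sect:app}

We return to the models of \cite{FRS}. The symmetric matrix Schubert variety of $w\in S_n$ meets $PD_n$ in the rank model
\[
\cm_w=\big\{\Sigma:\ \rank\Sigma_{[1,i],[n+1-j,n]}\le\#\{k\le i:w(k)\le j\}\text{ for all }i,j\big\}.
\]
By \cite[\S3]{FRS}, the conditions with $(i,j)$ in the essential set of $w$ suffice. Moreover the variety has codimension $\ell(w)$, and it has a real parametrization by positive definite matrices. So $c=\ell(w)$. Recall that $w$ is \textbf{vexillary} if it avoids the pattern $2143$.

\begin{cor}\label{cor:vex}
If $w\in S_n$ is vexillary, then Theorem \ref{thm:main} holds for $\cm_w$ with $c=\ell(w)$. If $w\in S_k$ is not vexillary, and is regarded as an element of $S_n$ with $n\ge2k$, then $\cm_w$ violates the Wilks inequality.
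\end{cor}

\begin{proof}
The essential set of a vexillary permutation has no two boxes $(i,j)$ and $(i',j')$ with $i<i'$ and $j<j'$ \cite[\S9]{Fulton}. So any two of the essential pairs satisfy (N1).

In the second statement, the constraints involve only the North-East $k\times k$ block of $\Sigma$, which misses the diagonal. So the limit cone at $I$ is isometric to the product of a Euclidean space with the real matrix Schubert variety of $w$. Lee, Park and Yeon \cite{LPY} show that the regular part of this variety is not a minimal submanifold unless $w$ is vexillary. Apply Lemma \ref{lem:cone}(2).
\end{proof}

An acyclic mixed graph $G$ on $[n]$ has the model $\cm_G$, consisting of the matrices $(I-\Lambda)^{-T}\Omega(I-\Lambda)^{-1}$. Here $\Lambda$ is supported on the directed edges, and the off-diagonal entries of $\Omega\in PD_n$ are supported on the bidirected edges. Replacing $\cm_G$ by its closure in $PD_n$ changes neither $D$ nor the dimension.

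The graph is a \textbf{generalized Markov chain} \cite{FRS} if its directed edges point to larger vertices, and every edge between $i<j$ forces an edge of the same kind between $k$ and $l$ whenever $i\le k<l\le j$. In that case the parents of $j$ form an interval $[d_j,j-1]$, and its earlier bidirected neighbors form an interval $[b_j,j-1]$. Both $d_j\le j$ and $b_j\le j$ are weakly increasing in $j$.

\begin{cor}\label{cor:chain}
If $G$ is a generalized Markov chain, then the closure of $\cm_G$ in $PD_n$ is the noncrossing model
\[
\rank\Sigma_{[1,b_j-1],[d_j,n]}\le j-d_j\qquad(j=1,\dots,n).
\]
In particular, Theorem \ref{thm:main} holds for $\cm_G$.
\end{cor}

\begin{proof}
Let $A_j$ and $B_j$ be the coordinate subspaces on $[1,b_j-1]$ and $[d_j,n]$. These pairs form a chain under (N1). Let $\epsilon_j$ denote the $j$th column of $I-\Lambda$. It is supported on $[d_j,j]$, and its $j$th entry is $1$. A matrix $\Sigma$ lies in $\cm_G$ exactly when there are such vectors with $\epsilon_j$ $\Sigma$-orthogonal to $A_j$ for all $j$. In that case $\epsilon_j,\dots,\epsilon_n\in Q_j(\Sigma)$, which gives the rank bounds.

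Conversely, suppose that the rank bounds hold. The spaces $Q_j(\Sigma)$ decrease and have dimensions at least $n-j+1$. So there is a flag $E_n\subset\dots\subset E_1$ with $\dim E_j=n-j+1$ and $E_j\subseteq Q_j(\Sigma)$. The flags $E'$ with $E'_j\subseteq B_j$ form a tower of projective bundles. Those that also satisfy $E'_j\cap\rr^{[1,j-1]}=0$ for all $j$ form a Zariski open subset. It contains the flag $E'_j=\rr^{[j,n]}$, so it is dense. For such a flag, the line $E'_j\cap\rr^{[1,j]}$ is spanned by a vector $\epsilon_j$ of the required form.

It remains to find, for $E'$ near $E$, a matrix $\Sigma'$ near $\Sigma$ that makes each $E'_j$ orthogonal to $A_j$. Move $\Sigma$ to $I$, and put $A_0=0$. The conditions say that $\Sigma'$ is orthogonal to the spaces $(A_j\ominus A_{j-1})\cdot E'_j$. For $E'=E$, equation \eqref{eq:gram} shows that these spaces are mutually orthogonal and have the largest possible dimensions. So the linear system has constant rank near $E$, and its solution space varies continuously.
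\end{proof}

\begin{ex}
Theorem \ref{thm:main} also applies to each of the following families, with arbitrary bounds.
\begin{enumerate}
\item \emph{Time series.} The pairs $([1,i],[i+1,n])$ satisfy (N1). Here $r_i$ bounds the dimension of a hidden state separating past from future, as in a time-varying state space model.
\item \emph{Trees.} Place the variables at the nodes of a tree. Each edge splits them into two sets $A_e$ and $B_e$, and any two splits satisfy (N1). Here $r_e$ bounds the dimension of a hidden vector on the edge. When all $r_e=1$, the constraints are the tetrads associated with the splits.
\item \emph{Recursive systems.} Let $V_1,V_2,\dots$ be disjoint blocks of variables. Put $B_j=V_1\cup\dots\cup V_{j-1}$, and let $A_j$ be the union of $V_j$ with any subset of $B_j$. These pairs satisfy (N2). The smallest bounds give the Bayesian networks on the blocks. Larger bounds allow each block an additional dependence of low rank on all earlier variables.
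\end{enumerate}
\end{ex}

Outside the noncrossing class, even the test of the null hypothesis can fail completely.

\begin{thm}\label{thm:size}
Let $0<\alpha<1$ and $\beta<1$. There is an acyclic mixed graph $G$ with generically identifiable parameters, and a point of $\cm_G$, at which the nominal level $\alpha$ test rejects with limiting probability greater than $\beta$. The same holds for $\cm_w$, for some permutation $w$.
\end{thm}

\begin{proof}
Let $G_1$ be the graph on $[10]$ with the single directed edge $3\to4$, and with all bidirected edges except $\{1,4\}$, $\{2,4\}$, $\{5,6\}$, $\{7,8\}$ and $\{9,10\}$. The edge coefficient is $\sigma_{14}/\sigma_{13}$. The closure of the model has $c=4$, and is defined by
\[
\det\Sigma_{12,34}=\sigma_{56}=\sigma_{78}=\sigma_{9,10}=0 .
\]
Let $e_1,e_2,f_1,f_2,f_3$ be an orthonormal basis of $\rr^5$. Put $(u_1,u_2,u_3)=(e_1,e_2,e_1+e_2)$ and $a_i=u_i+\epsilon f_i$. Take the variables $X_1,X_2,X_5,X_7,X_9$ to be the vectors $e_1,e_2,a_1,a_2,a_3$. Take $X_3,X_4,X_6,X_8,X_{10}$ to be the same vectors in a second, orthogonal copy of $\rr^5$. Their Gram matrix lies in $\cm_{G_1}$.

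Let $Z'$ be the $5\times5$ block of $Z$ that pairs the two copies, and let $y$ be its leading $2\times2$ block. By Lemma \ref{lem:cone}(3), the limit cone is given by $\det y=0$ and $a_i^TZ'a_i=0$. We have
\[
a_i^TZ'a_i=u_i^Tyu_i+\epsilon\,(2|u_i|^2+\epsilon^2)^{1/2}\zeta_i ,
\]
where the $y_{ij}$ and the $\zeta_i$ are seven orthonormal linear forms. Let $K_\epsilon$ be the resulting cone in $\rr^4\times\rr^3$.

The three numbers $u_i^Tyu_i$ determine the symmetric part of $y$. So on $K_\epsilon$ this symmetric part is $\epsilon M_\epsilon(\zeta)$, where $M_\epsilon$ tends to a linear isomorphism $M_0$ as $\epsilon\to0$. The equation $\det y=0$ becomes
\[
\epsilon^2\det M_\epsilon(\zeta)+\tfrac14(y_{12}-y_{21})^2=0 .
\]
Hence every limit point of the $K_\epsilon$ has $y=0$ and $\det M_0(\zeta)\le0$. The latter condition excludes a nonempty open set of $\zeta$. By Fatou's lemma, the limit law of $\lambda_N$ therefore has mean greater than $4$ for some small $\epsilon$. Fix this $\epsilon$.

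Let $G$ consist of $k$ copies of $G_1$, with all bidirected edges between different copies, and take the copies to be independent. Then $c=4k$, and the limit law of $\lambda_N$ is a sum of $k$ independent copies of the law just found. The critical value is $4k+O(\sqrt k)$. By the law of large numbers, the limiting rejection probability tends to $1$ as $k\to\infty$.

For the last statement, let $w$ be the direct sum of $k$ copies of $s_1s_3s_5s_8\in S_{10}$, and put $n=10k$. Then $\cm_w$ is defined by the vanishing of the North-East minors whose sizes are congruent to $1$, $3$, $5$ or $8$ modulo $10$. Let $v$ be the direct sum of $k$ copies of $2\,1\,4\,3\,6\,5\,9\,10\,7\,8$.

Consider bases $p_i$ and $q_j$ of $\rr^n$ with $\langle p_i,q_j\rangle=\delta_{v(i),j}$. Suppose that the first $i$ variables span $\langle p_1,\dots,p_i\rangle$, and that the last $j$ variables span $\langle q_1,\dots,q_j\rangle$, for all $i$ and $j$. For the minors of sizes $i=1,3,5$, the kernels are then $\langle p_i\rangle$ and $\langle q_i\rangle$. For size $8$ they are $\langle p_7,p_8\rangle$ and $\langle q_7,q_8\rangle$. The other summands behave in the same way.

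In each summand, take $p_1,p_3,p_5,p_7,p_8$ to be $a_1,a_2,a_3,e_1,e_2$ in the first copy of $\rr^5$. Take $q_1,q_3,q_5,q_7,q_8$ to be the same vectors in the second copy. Since $v$ exchanges $\{1,3,5,7,8\}$ with its complement, the dual bases supply the remaining $p_i$ and $q_j$. This reproduces the limit law above.

Variables with the required spans exist when the two flags are opposite. That is the nonvanishing of certain minors of the Gram matrix of the $p_i$. So it holds after an arbitrarily small perturbation of the $p_i$, with the $q_j$ adjusted to remain dual. By Lemma \ref{lem:cone}, the limit law depends continuously on this perturbation.
\end{proof}

\section{On the combinatorics of the degrees of freedom}\label{sect:df}

To carry out the test one needs $c$. For a noncrossing model, this can be computed from the inclusions among the sets and from the bounds.

Put $p_e=\dim A_e-r_e$. Call the bounds \textbf{reduced} if, for all $e\in\ce$, we have $p_e\ge0$, and $p_e\ge\sum_ip_{f_i}$ whenever $f_i\le e$ and $f_i\perp f_j$ for $i\ne j$. Both inequalities hold with the numbers $\dim P_e(\Sigma)$ in place of the $p_e$. So if one of them fails, we can lower $r_e=r_{\bar e}$ without changing $\cm$. After finitely many such steps the bounds are reduced.

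\begin{prop}
Let $\cm$ be noncrossing, with reduced bounds. Order the pairs up to reversal in any way. For each oriented pair $e$, put $p'_e=p_e-\sum_fp_f$, where $f$ runs over the maximal elements among the earlier oriented pairs with $f\le e$. Then
\[
c=\sum p'_e\,p'_{\bar e},
\]
where the sum is over the pairs $\{e,\bar e\}$ with $p_e\,p_{\bar e}\ne0$.
\end{prop}

\begin{proof}
Move a point of $\cm^\circ$ to $I$. Suppose that $e$ is not tight there, so that $\dim P_e>p_e\ge0$ and $\dim Q_e>p_{\bar e}\ge0$. Then \eqref{eq:tight} holds for $e$ or for $\bar e$, which contradicts reducedness. Thus $\dim P_e=p_e$ for all $e$. The formula now follows from Lemma \ref{lem:add}(1),(2).
\end{proof}

\begin{ex}
For the time series pairs $([1,i],[i+1,n])$, put $r_0=r_n=0$. The bounds are reduced when $|r_i-r_{i-1}|\le1$ for all $i$, and then
\[
c=\sum_{i=1}^{n-1}(1+r_{i-1}-r_i)(n-i-r_i).
\]
For instance, a scalar hidden state gives $c=\binom{n-2}2$.
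\end{ex}

\end{document}
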